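# Chiral susceptibility of hot and dense QCD in a magnetic field of arbitrary strength through order $g^4\ln g$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the chiral susceptibility of the quark-gluon plasma through order $g^4\ln g$ at finite temperature, quark chemical potential and magnetic field, keeping all Landau levels. First we reduce the two-loop pressure in a magnetic field to scalar propagators. Then we renormalize the susceptibility for any field strength and express it through an absolutely convergent Matsubara sum. At order $(q_fB)^2$ this sum is evaluated in closed form for arbitrary $\mu/T$. The result is finite in the chiral limit without an infrared regulator and obeys the renormalization group equation. At weak coupling, the magnetic correction has the opposite sign to the one found in the hard thermal loop approximation.

## I. INTRODUCTION

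The chiral symmetry of QCD is broken in the vacuum and restored at high temperature. At zero baryon density the change is a crossover [1], which is located by the peak of the chiral susceptibility, the response of the quark condensate to the current quark mass. Far above the crossover this response can be calculated at weak coupling, including at densities that lattice simulations cannot reach. Without a magnetic field it was studied in the hard thermal loop (HTL) approximation in Ref. [2]. It also follows from the known mass dependence of the perturbative pressure [3–5].

Non-central heavy ion collisions create large magnetic fields. Such a field enhances the condensate in the vacuum [6] and reduces it near the crossover [7]. Ghosh, Karmakar and Mustafa [8] calculated its effect on the high-temperature chiral susceptibility at order $(q_fB)^2$, using a one-loop HTL approximation with finite chemical potential. That approximation does not contain the full $\mathcal O(g^2)$ term. Its field dependence is also singular in the chiral limit and has to be regulated by hand.

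Systematic two-loop results exist for related quantities. The pressure with massive quarks is known in the lowest Landau level approximation [9, 10]. Ferreira *et al.* [11] recently obtained the magnetic susceptibility through $\mathcal O(g^3)$, and Haque [12] obtained the screening mass parameter through $\mathcal O(g^4)$ for arbitrary field. Both works use massless quarks, so neither determines the response to the mass. In QED the two-loop effective action is known in the vacuum [13] and at low temperature [14].

In this paper we obtain the complete $g^2$, $g^3$ and $g^4\ln g$ terms of the chiral susceptibility at any fixed $\mu/T$ and $q_fB/T^2$. The result for arbitrary field is Eq. (22), and its closed weak-field form is Eq. (24). To our knowledge, the field dependence is new at all three orders.

The layout is as follows. Section II fixes the definitions. In Sec. III we derive the general structure of the two-loop pressure. Sections IV and V treat free and interacting quarks. We discuss the results in Sec. VI and summarize in Sec. VII. The sums and independent checks are given in the appendices.

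## II. DEFINITION

Let $\Omega=-p=-(T/V)\ln Z$. At $T>0$ no quark Matsubara frequency vanishes, so each order of perturbation theory is even and regular in every quark mass. We define

$$
\chi_c=\sum_f\chi_f,\qquad 
\chi_f=\frac{\partial^2\Omega}{\partial m_f^2}\bigg|_{m=0}=-2\,\frac{\partial p}{\partial (m_f^2)}\bigg|_{m=0}. \tag{1}
$$

With this sign the free value at $\mu=B=0$ is $N_cN_fT^2/6$, as quoted in Refs. [2, 8]. The lattice quantity $(T/V)\,\partial^2\ln Z/\partial m^2$ has the opposite sign.

We work in $D=d+1=4-2\epsilon$ Euclidean dimensions, and $m_f$ is the $\overline{\rm MS}$ mass at the scale $\Lambda$. The field points along the 3-axis. The label $\perp$ denotes the $(1,2)$ plane and $\parallel$ denotes the other $D-2$ directions. Suppressing the flavor index, we write

$$
b=|q_fB|,\qquad \hat b=\frac{b}{(2\pi T)^2},\qquad \hat\mu=\frac{\mu_f}{2\pi T},\qquad z=\tfrac12+i\hat\mu .
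$$

Quark frequencies are $\omega=2\pi T(j+z)$ and gluon frequencies are $\nu=2\pi Tj$, with $j\in\mathbb Z$. The symbol $\int_K$ denotes a sum-integral, and $I_n^{F}$ and $I_n^B$ are the fermionic and bosonic sum-integrals of $1/(K^2)^n$. We also use $C_F=(N_c^2-1)/2N_c$, $\alpha_s=g^2/4\pi$ and

$$
\begin{gathered}
\aleph=\Psi(z)+\Psi(z^*),\qquad Z_k=\zeta(k,z)-(-1)^k\zeta(k,z^*),\\
\ell=\ln\frac{\Lambda}{4\pi T},\qquad L_F=2\ell-\aleph,\qquad L_B=2\ell+2\gamma_E .
\end{gathered} \tag{2}
$$

Here $\Psi$ is the digamma function and $\zeta(k,z)$ is the Hurwitz zeta function.

## III. GENERAL STRUCTURE OF THE TWO-LOOP PRESSURE

We may take $q_fB>0$. Let $\Pi_\mu=-i\partial_\mu-q_fA_\mu$ and $a=\Pi_1+i\Pi_2$, so that $a^\dagger a=\Pi_\perp^2-b$ and $aa^\dagger=\Pi_\perp^2+b$. With $\gamma^\pm=(\gamma_1\pm i\gamma_2)/2$ and the spin projectors $P_\pm=\gamma^\pm\gamma^\mp$, the quark propagator is

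$$
S=(m-i\gamma\cdot\Pi)(P_+G_++P_-G_-),\qquad 
G_\pm=\frac1{\Pi^2\mp b+m^2}. \tag{3}
$$

These operators satisfy

$$
aG_+=G_-a,\qquad \gamma_\perp\!\cdot\Pi_\perp\,(P_+G_++P_-G_-)=\gamma^-aG_++\gamma^+a^\dagger G_- . \tag{4}
$$

Apart from the Schwinger phase, a Matsubara mode of $G_\sigma$ in $d=3$ is [15]

$$
G_\sigma(\mathbf r;\omega)=\int_0^\infty\!\frac{ds}{(4\pi s)^{3/2}}\frac{bs}{\sinh bs}
\exp\Big[\sigma bs-s(\omega^2+m^2)-\frac{r_3^2}{4s}-\frac{b\,r_\perp^2}{4}\coth bs\Big]. \tag{5}
$$

For $|\mu|\ge\pi T$, a proper-time contour is rotated to the ray $\arg s=-\arg x$, where $x=\omega\,{\rm sgn\,Re}\,\omega$. On this ray ${\rm Re}\,s>0$ and ${\rm Re}\coth bs>0$, so no singularity is crossed. We use this convention throughout.

The only two-loop diagram containing quarks is the exchange diagram. It is gauge independent, and in Feynman gauge it reads

$$
p_2=\frac{g^2C_FN_c}{2}\int_K\frac{\mathcal T(K)}{K^2},\qquad 
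\mathcal T=\frac TV\,{\rm Tr}\big[\gamma_\mu US\gamma_\mu U^\dagger S\big], \tag{6}
$$

where $U$ multiplies by a plane wave of momentum $K$.

For operators without Dirac indices, define $\langle X,Y\rangle=(T/V)\,{\rm tr}[UXU^\dagger Y]$. Factors of the longitudinal momenta $p$ and $q$ of the two lines are understood to act inside this trace. Because $K$ is integrated over, we symmetrize in the two lines. The Schwinger phases cancel in $\langle G_\sigma,G_{\sigma'}\rangle$.

We need the identities

$$
\gamma_\mu P_\sigma\gamma_\mu=(D-2)P_\sigma+2P_{-\sigma},\qquad
\gamma_\mu(\gamma\!\cdot\! p)P_\sigma\gamma_\mu=-(\gamma\!\cdot\! p)\big[(D-4)P_\sigma+2P_{-\sigma}\big],
$$

together with $\gamma_\mu\gamma^\pm\gamma_\mu=-(D-2)\gamma^\pm$. They give

$$
\begin{aligned}
\mathcal T={}&\sum_\sigma\big[2(D-2)m^2+2(D-4)\,p\!\cdot\! q\big]\langle G_\sigma,G_\sigma\rangle+8(m^2+p\!\cdot\! q)\langle G_+,G_-\rangle\\
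&+2(D-2)\big[\langle aG_+,a^\dagger G_-\rangle+\langle a^\dagger G_-,aG_+\rangle\big].
\end{aligned} \tag{7}
$$

The ladder operators can be eliminated, in the spirit of the background-field integration by parts of Ref. [16]. We have $[a,U]=(k_1+ik_2)U$ and $[U^\dagger,a^\dagger]=(k_1-ik_2)U^\dagger$. Expanding ${\rm tr}\big([a,U]\,G_+\,[U^\dagger,a^\dagger]\,G_-\big)$ and using Eq. (4), we find

$$
\langle aG_+,a^\dagger G_-\rangle+\langle a^\dagger G_-,aG_+\rangle
=\langle G_+,a^\dagger aG_+\rangle+\langle aa^\dagger G_-,G_-\rangle-k_\perp^2\langle G_+,G_-\rangle . \tag{8}
$$

Now insert $a^\dagger aG_+=1-(q^2+m^2)G_+$, the corresponding relation for $aa^\dagger G_-$, and $p^2+q^2=2p\cdot q+K^2-k_\perp^2$. Let $J_\sigma=(T/V)\,{\rm tr}\,G_\sigma$ and $\Delta=G_+-G_-$. Since $\langle G_\sigma,1\rangle=J_\sigma$ and $\int_K\langle G_\sigma,G_\sigma\rangle=J_\sigma^2$, we obtain

$$
\begin{aligned}
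p_2=\frac{g^2C_FN_c}{2}\Big\{&(D-2)\sum_\sigma\big(2I_1^BJ_\sigma-J_\sigma^2\big)\\
&+\int_K\frac1{K^2}\Big[8m^2\langle G_+,G_-\rangle+\big((D-2)k_\perp^2-4p\!\cdot\! q\big)\langle\Delta,\Delta\rangle\Big]\Big\}.
\end{aligned} \tag{9}
$$

This expression is exact in $m$, $b$, $T$, $\mu$ and $D$.

## IV. CHIRAL SUSCEPTIBILITY OF FREE QUARKS IN A MAGNETIC FIELD

Define $\mathcal J=J_++J_-$ and $\mathcal D=J_+-J_-$. A dot denotes $\partial/\partial(m^2)$, and from now on we set $m=0$ after differentiating. Let $G_0=e^{-xr}/4\pi r$ be the zero-field propagator, and let $\delta G=G_++G_--2G_0$. Equation (5) and its $d$-dimensional version give

$$
\mathcal J=2I_1^F+\delta\mathcal J,\qquad \dot{\mathcal J}=-2I_2^F+\delta\dot{\mathcal J},\qquad \mathcal D=2bI_2^F,\qquad \dot{\mathcal D}=-4bI_3^F . \tag{10}
$$

The field-dependent remainder is finite:

$$
\delta\mathcal J=T\sum_\omega\delta G(\mathbf 0;\omega),\qquad 
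\delta G(\mathbf 0;\omega)=2\int_0^\infty\!\frac{ds\,e^{-s\omega^2}}{(4\pi s)^{3/2}}\,(bs\coth bs-1). \tag{11}
$$

The quantity $\delta\dot{\mathcal J}$ is given by the same formula with an extra factor $-s$ in the integrand. In a weak field $\delta G(\mathbf 0;\omega)=b^2/24\pi x^3+\mathcal O(b^4)$, and hence

$$
\delta\mathcal J=\frac{T^2\hat b^2Z_3}{12},\qquad 
\delta\dot{\mathcal J}=-\frac{\hat b^2Z_5}{32\pi^2},\qquad 
\frac{\partial^2\delta\mathcal J}{\partial\mu^2}=-\frac{\hat b^2Z_5}{4\pi^2}, \tag{12}
$$

up to terms of order $\hat b^4$.

The free quark pressure is $N_c\bar p_f$, where $\bar p_f=(T/V)\sum_\sigma{\rm tr}\ln G_\sigma^{-1}$. Therefore

$$
\chi_f^{(0)}=-2N_c\mathcal J=\frac{N_cT^2}{6}\Big[1+12\hat\mu^2-\hat b^2Z_3+\mathcal O(\hat b^4)\Big]. \tag{13}
$$

The free magnetic term printed in Ref. [8] is $-2$ times this one. The integrand given there, evaluated with the sum-integrals listed there, yields Eq. (13).

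## V. CHIRAL SUSCEPTIBILITY OF THE INTERACTING MEDIUM

### A. Order $g^2$

We differentiate Eq. (9) and insert the bare mass $m_0^2=m^2[1-6g^2C_F/(16\pi^2\epsilon)]$ into the one-loop term. The $\mathcal O(g^2)$ susceptibility is then $-g^2C_FN_cW$, where

$$
\begin{aligned}
W&=(D-2)\big[2I_1^B\dot{\mathcal J}-\mathcal J\dot{\mathcal J}-\mathcal D\dot{\mathcal D}\big]+\mathcal S-\frac{12\,\mathcal J}{16\pi^2\epsilon},\\
\mathcal S&=\int_K\frac1{K^2}\Big[8\langle G_+,G_-\rangle+2\big((D-2)k_\perp^2-4p\!\cdot\! q\big)\langle\dot\Delta,\Delta\rangle\Big].
\end{aligned} \tag{14}
$$

Write $W=W_0+\delta W$ and $\mathcal S=\mathcal S_0+\delta\mathcal S$, where the subscript $0$ means $b=0$. Appendix B gives $W_0=-T^2C_0/16\pi^2$, with

$$
C_0=(1+4\hat\mu^2)(L_F-1)+16\hat\mu^2\ell-16\zeta'(-1)-32\,{\rm Re}\,\zeta'(-1,z)-32\hat\mu\,{\rm Im}\ln\Gamma(z). \tag{15}
$$

The field-dependent part is a double sum over the quark frequencies, $\delta\mathcal S=T^2\sum_{\omega,\omega'}F(\omega,\omega')$, with gluon frequency $\nu=\omega-\omega'$. Each term is finite in $d=3$.

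To calculate $F$, assign proper times $s,t$ to the quarks and $u$ to the gluon. The $\mathbf r$ integral is Gaussian, with exponent $-(\lambda_3r_3^2+\lambda_\perp r_\perp^2)/4$, where

$$
\lambda_3=\frac1s+\frac1t+\frac1u,\qquad \lambda_\perp=b\coth bs+b\coth bt+\frac1u .
$$

Under this integral $k_\perp^2\to1/u-1/(u^2\lambda_\perp)$ and $p\cdot q\to\omega\omega'+1/(2st\lambda_3)$. The symmetrized mass derivative gives a factor $-(s+t)$. Thus

$$
\begin{aligned}
F(\omega,\omega')={}&\frac1{8\pi^3}\int_0^\infty\!\frac{ds\,dt\,du}{(stu)^{3/2}\sqrt{\lambda_3}}\;e^{-s\omega^2-t\omega'^2-u\nu^2}\\
&\times\bigg\{\frac{b^2st}{\lambda_\perp}\Big[\coth bs\,\coth bt-1-(s+t)\Big(\frac1u-\frac1{u^2\lambda_\perp}-\frac1{st\lambda_3}-2\omega\omega'\Big)\Big]-\frac1{\lambda_3}\bigg\}.
\end{aligned} \tag{16}
$$

The double sum diverges logarithmically when the gluon and one quark become hard. We subtract this subgraph, a strategy also used in Ref. [12].

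- In the first term of $\mathcal S$, the hard loop is $\int_{\mathbf k}1/K^4$. It multiplies the remaining quark line at $\mathbf r=0$.
- In the second term, the hard line is $\Delta\to2b/K^4$, and the loop is $(D-2)\int_{\mathbf k}2bk_\perp^2/K^6=(D-2)\,b\int_{\mathbf k}1/K^4$.

Summing these terms over $\nu\neq0$ in $d$ dimensions gives

$$
\delta\mathcal S=\big[8\,\delta\mathcal J+2(D-2)\,b\,\dot{\mathcal D}\big]I_2^B+R+\mathcal O(\epsilon). \tag{17}
$$

In $d=3$ we have $\int_{\mathbf k}1/K^4=1/8\pi|\nu|$ and $\dot\Delta(\mathbf 0;\omega)=-b/8\pi x^3$. The remainder is therefore

$$
R=T^2\sum_{\omega,\omega'}\Big[F(\omega,\omega')-\theta_\nu\,\frac{h(\omega)+h(\omega')}{8\pi|\nu|}\Big],\qquad 
h(\omega)=4\,\delta G(\mathbf 0;\omega)-\frac{b^2}{4\pi x^3}. \tag{18}
$$

Here $\theta_\nu=1$ for $\nu\ne0$, and the subtraction is absent for $\nu=0$. Appendix A shows that this sum converges absolutely for every $b$, which justifies setting $\epsilon=0$ in it.

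After Eqs. (10) and (17) are inserted into Eq. (14), the field-dependent poles occur in only two combinations:

$$
\delta\mathcal J\Big[2(D-2)I_2^F+8I_2^B-\frac{12}{16\pi^2\epsilon}\Big]
\qquad\text{and}\qquad 2(D-2)\,b\,\dot{\mathcal D}\,\big(I_2^B-I_2^F\big).
$$

Both are finite, because $I_2^{F,B}=(1/\epsilon+L_{F,B})/16\pi^2$. Using also $I_1^B-I_1^F=T^2(1+4\hat\mu^2)/8$, we find

$$
\delta W=\frac{T^2}{2}(1+4\hat\mu^2)\,\delta\dot{\mathcal J}-2\,\delta\mathcal J\,\delta\dot{\mathcal J}
+\frac{L_F+2L_B-1}{4\pi^2}\,\delta\mathcal J+\frac{T^2\hat b^2Z_3}{16\pi^2}(L_F-L_B)+R . \tag{19}
$$

### B. Orders $g^3$ and $g^4\ln g$

Terms that are nonanalytic in $g^2$ come from static gluons with momenta of order $gT$. In electrostatic QCD their pressure is [17–19]

$$
p_{\rm soft}=(N_c^2-1)\Big[\frac{Tm_E^3}{12\pi}+\frac{N_cg^2T^2m_E^2}{16\pi^2}\ln\frac{m_E}{T}\Big]+\mathcal O(g^4). \tag{20}
$$

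Quarks are hard modes at any $b$, so the field enters only through the coefficients of this theory. It allows anisotropic kinetic terms of relative order $g^2$, and a mixing term $A_0^aF_{12}^a$ with a coefficient of order $g^2T$ [12].

The kinetic terms change $Tm_E^3$ at order $g^5$. The mixing term contributes only at second order, giving $T(g^2T)^2m_E\sim g^5T^4$. Equation (20) therefore holds in the field, with the leading-order value of $m_E$.

A constant $A_0$ acts on each color as an imaginary shift of the chemical potential. Expanding the free pressure to second order in this shift gives

$$
m_E^2=\frac{g^2N_cT^2}{3}+\frac{g^2}{2}\sum_f\frac{\partial^2\bar p_f}{\partial\mu_f^2},\qquad 
\frac{\partial m_E^2}{\partial(m_f^2)}=\frac{g^2}{2}\,\frac{\partial^2\mathcal J}{\partial\mu_f^2}. \tag{21}
$$

At $m=0$ the $\mu$-dependent part of $\bar p_f$ is the usual Landau sum,

$$
\frac{bT}{2\pi}\sum_{l\ge0}(2-\delta_{l0})\int\!\frac{dp_3}{2\pi}\sum_\pm\ln\big(1+e^{-(E_l\pm\mu_f)/T}\big),\qquad E_l=\sqrt{p_3^2+2lb}.
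$$

Collecting all contributions, the renormalized susceptibility for arbitrary field is

$$
\boxed{\;\chi_f=-N_c\bigg\{2\mathcal J+g^2C_F\Big[-\frac{T^2C_0}{16\pi^2}+\delta W+\Big(\frac{Tm_E}{4\pi}+\frac{N_cg^2T^2}{8\pi^2}\ln\frac{m_E}{T}\Big)\frac{\partial^2\mathcal J}{\partial\mu_f^2}\Big]\bigg\}+\mathcal O(g^4)\;} \tag{22}
$$

with $\mathcal J=-T^2(1+12\hat\mu^2)/12+\delta\mathcal J$.

Equations (15) and (19) give $\Lambda\,\partial W/\partial\Lambda=24\,\mathcal J/16\pi^2$ for every $b$. This cancels the running $\Lambda\,d\ln m^2/d\Lambda=-12g^2C_F/16\pi^2$. Hence $m_f^2\chi_f$ is independent of $\Lambda$ up to $\mathcal O(g^4)$, as it must be.

### C. Weak magnetic field

At order $b^2$ the sum (18) can be done exactly. Appendix A gives

$$
R=\frac{T^2\hat b^2}{72\pi^2}\Big[\Big(\frac{23}{2}-\frac52(L_F-L_B)\Big)Z_3+\frac94Z_2^2-10i\hat\mu Z_4+\frac38(1+4\hat\mu^2)Z_5\Big]. \tag{23}
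$$

In units of the same prefactor, Eq. (12) shows that the other terms of Eq. (19) add up to

$$
-\tfrac98(1+4\hat\mu^2)Z_5+\tfrac32(L_F+2L_B-1)Z_3+\tfrac92(L_F-L_B)Z_3 .
$$

With $\hat m_E=m_E/2\pi T$, Eq. (22) becomes

$$
\boxed{\;\begin{aligned}
\chi_f=\frac{N_cT^2}{6}\bigg\{&1+12\hat\mu^2-\hat b^2Z_3+\frac{\alpha_sC_F}{\pi}\Big[\frac32C_0-\frac{\hat b^2}{3}C_2\Big]\\
&+\frac{6\alpha_sC_F}{\pi}\Big[\hat m_E+\frac{N_c\alpha_s}{\pi}\ln\hat m_E\Big]\Big(1+\frac{\hat b^2Z_5}{2}\Big)+\mathcal O(\hat b^4,g^4)\bigg\}
\end{aligned}\;} \tag{24}
$$

where

$$
C_2=\Big(\frac72L_F+L_B+10\Big)Z_3+\frac94Z_2^2-10i\hat\mu Z_4-\frac34(1+4\hat\mu^2)Z_5, \tag{25}
$$

$$
\hat m_E^2=\frac{\alpha_s}{6\pi}\Big[2N_c+\sum_f\big(1+12\hat\mu_f^2+\hat b_f^2\,Z_3(\hat\mu_f)\big)\Big]. \tag{26}
$$

All terms are real. With primes denoting $d/d\hat\mu$, one has $Z_2^2=-\aleph'^2$, $Z_3=\aleph''/2$, $iZ_4=-\aleph'''/6$ and $Z_5=-\aleph''''/24$.

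## VI. RESULTS

**Zero field.** At $\mu=0$, Eq. (15) gives $C_0=L_F-1+\frac43\ln2$. This agrees with the QCD correction to the top quark contribution to the thermal Higgs mass [20]. For $T\to0$, the terms through $\mathcal O(g^2)$ give

$$
\chi_f=\frac{N_c\mu^2}{2\pi^2}\Big[1+\frac{\alpha_sC_F}{2\pi}\Big(5+6\ln\frac{\Lambda}{2\mu}\Big)\Big],
$$

in agreement with the pressure of cold quark matter [4].

The HTL result of Ref. [8] retains only the part $(1+4\hat\mu^2)L_F$ of $C_0$. Its scale dependence is therefore proportional to $1+4\hat\mu^2$, whereas the renormalization group requires $1+12\hat\mu^2$.

**Weak field.** At $\mu=0$ we have $Z_3=14\zeta(3)$ and $Z_5=62\zeta(5)$, so

$$
C_2=14\zeta(3)\Big[9\ln\frac{\Lambda e^{\gamma_E}}{4\pi T}+14\ln2+10\Big]-\frac{93}{2}\zeta(5). \tag{27}
$$

For $N_c=3$, two flavors and $\Lambda=2\pi T$, Eq. (24) reads

$$
\begin{aligned}
\chi_c\simeq{}&T^2\big[1+1.57\,\alpha_s+1.66\,\alpha_s^{3/2}+1.22\,\alpha_s^2\ln\alpha_s\big]\\
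&-\frac{7\zeta(3)}{16\pi^4T^2}\sum_f(q_fB)^2\,\big[1+2.23\,\alpha_s-3.38\,\alpha_s^{3/2}-2.32\,\alpha_s^2\ln\alpha_s\big].
\end{aligned} \tag{28}
$$

At weak coupling the field lowers $\chi_c$. Equivalently, it raises the condensate $\partial p/\partial m_f\simeq-m_f\chi_f$, which is the sign of magnetic catalysis. At this choice of scale the two-loop term strengthens the effect and the $g^3$ screening term weakens it. The coefficients are large, so the series is quantitatively reliable only at small $\alpha_s$.

Reference [8] found instead that the field raises $\chi_c$. Its leading magnetic term is proportional to $g^2b^2T/m_f^3$, and it arises from a Bose distribution evaluated at the quark energy. Once $m_f$ is replaced by the thermal mass, this term is of order $b^2/(gT^2)$ and does not approach the free result as $g\to0$. Equation (24) shows that the complete two-loop diagram has no such singularity.

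**Strong field.** The behavior for $b\sim\Lambda^2\gg T^2$ can be estimated by separating momentum regions. We give this estimate without error bounds, and nothing above depends on it.

Let $\ell_b=\ln[2be^{-\gamma_E}/(4\pi T)^2]-\aleph$. Powers of $\ell_b$ beyond the first require both quarks to be in the lowest Landau level. There Eq. (7) reduces to $4m^2\langle G_+,G_+\rangle$, which gives

$$
W\simeq\frac{b}{32\pi^4}\int_{\sim T^2}^\infty\frac{dk_\perp^2}{k_\perp^2}\,e^{-k_\perp^2/2b}\Big[\ln\frac{k_\perp^2}{(4\pi T)^2}-\aleph\Big]^2 .
$$

Through order $g^2$ we then have

$$
\chi_f\simeq-\frac{N_cb}{4\pi^2}\Big[\ell_b+\gamma_E-\ln2\pi+\frac{\alpha_sC_F}{6\pi}\big(\ell_b^3+\mathcal O(\ell_b)\big)\Big]. \tag{29}
$$

The relative correction grows as $\alpha_s\ell_b^2$. This is the double logarithm familiar from magnetic catalysis in gauge theories [6].

**Range of validity.** Equation (22) is an expansion in $g$ at fixed $\mu/T$ and $b/T^2$, and it requires $m_E\ll2\pi T$. The term $L_BZ_3$ in Eq. (25) produces a logarithm of $T$ as $T\to0$. The same behavior was found for the magnetic susceptibility [11], and it signals that cold matter needs further resummation. Nonperturbative contributions, including those of instantons, are not included.

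## VII. SUMMARY

We have calculated the chiral susceptibility of a hot, dense and magnetized quark-gluon plasma through order $g^4\ln g$. The two-loop pressure was reduced to scalar propagators, and the cancellation of all ultraviolet poles was shown for arbitrary field. The finite result, Eq. (22), contains every Landau level. Its weak-field form, Eq. (24), is completely analytic in $\mu/T$ and needs no infrared regulator. It supplies the terms missing from the HTL result and reverses the sign of the magnetic correction at weak coupling. The non-logarithmic $g^4$ term requires a three-loop calculation and is not determined here.

## APPENDIX A: THE TWO-LOOP FREQUENCY SUM

Let $\eta={\rm sgn\,Re}\,\omega$, $\eta'={\rm sgn\,Re}\,\omega'$ and $\eta_\nu={\rm sgn}\,\nu$. Define

$$
x=\eta\,\omega,\qquad y=\eta'\omega',\qquad n=|\nu|,\qquad M=x+y+n .
$$

A prime on a propagator means that it carries the frequency $\omega'$. In position space, Eq. (14) gives

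$$
\begin{aligned}
F=\int\! d^3r\,\frac{e^{-nr}}{4\pi r}\Big[&4\,\delta G\,G_0'+\delta G\,\delta G'-\Delta\Delta'\\
&-2\nabla_\perp^2(\dot\Delta\Delta')-4\omega\omega'\dot\Delta\Delta'-4\,\partial_3\dot\Delta\,\partial_3\Delta'\Big]+(\omega\leftrightarrow\omega').
\end{aligned} \tag{A1}
$$

### 1. Convergence for arbitrary field

Fix $b$, $T$ and $\mu$. In this subsection $C$ and $c$ are positive constants independent of the frequencies. Use $0\le v\coth v-1\le\min(v,v^2/3)$ for $v>0$ in Eq. (5). After removing a common factor $Ce^{-c|x|r}$, one obtains the following bounds.

| Function | Bound | Range |
|---|---|---|
| $\nabla^j\delta G$ | $\lvert x\rvert^{j-3}$ | $j=0,1$ |
| $\nabla^j\Delta$ | $\lvert x\rvert^{j-1}$ | $j=0,1$ |
| $\nabla^2\Delta$ | $1/r$ | |
| $\nabla^j\dot\Delta$ | $\lvert x\rvert^{j-3}$ | $j=0,1,2$ |

Only finitely many modes need a rotated contour, and they affect only the constants.

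With these bounds, every term of Eq. (A1) is at most $C(|x|^{-2}+|y|^{-2})|M|^{-2}$, except for $4\,\delta G\,G_0'$, $-2\dot\Delta\nabla_\perp^2\Delta'$ and their mirror images. In these exceptional terms, replace the first factor by its value at $\mathbf r=0$. The error is at most $C|x|^{-2}|M|^{-2}$, because $|y+n|\ge c|M|$. The integrals that remain are

$$
\begin{aligned}
\int\! d^3r\,\frac{e^{-nr}}{4\pi r}\,G_0'&=\frac1{4\pi(y+n)},\\
-\int\! d^3r\,\frac{e^{-nr}}{4\pi r}\,\nabla_\perp^2\Delta'&=\frac{b\,(y+2n)}{6\pi(y+n)^2}+\mathcal O\big(|y|^{-3}|M|^{-2}\big).
\end{aligned}
$$

At $y=n$ the explicit terms equal $1/8\pi n$ and $b/8\pi n$, which reproduces the subtraction in Eq. (18). Since $|y-n|\le C|x|$, setting $y=n$ changes them by at most $C|x|/(n|M|)$. For $n=0$ the exceptional terms are simply $\mathcal O(|x|^{-4})$.

The summand of Eq. (18) is therefore bounded by

$$
C\,\big(|x|^{-2}+|y|^{-2}\big)\,(n+T)^{-2}, \tag{A2}
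$$

which is summable. In $d=3-2\epsilon$ the exponents change by $\mathcal O(\epsilon)$, so the convergence is uniform near $\epsilon=0$. The same estimates, applied to the Taylor remainder in $b$, permit a term-by-term weak-field expansion.

### 2. Order $b^2$

Expanding Eq. (5), and averaging $\delta G$ over directions, gives

$$
\delta G=\frac{b^2(3+3xr-x^2r^2)\,e^{-xr}}{72\pi x^3},\qquad 
\Delta=\frac{b\,e^{-xr}}{4\pi x},\qquad 
\dot\Delta=-\frac{b\,(1+xr)\,e^{-xr}}{8\pi x^3}.
$$

In Eq. (A1) we move $-\nabla_\perp^2\to-\frac23\nabla^2$ onto the gluon propagator. This produces $\frac23[\delta^3(\mathbf r)-n^2e^{-nr}/4\pi r]$. All integrals are now elementary, and $F=b^2f/72\pi^2$ with

$$
f=-\frac{9}{xyM^2}+\bigg\{\frac3{x^3M}+\frac3{x^2M^2}+\frac4{xM^3}-\frac3{x^3y}\Big[1-\frac{(n^2+3\omega\omega')(M+2x)}{M^3}\Big]+(x\leftrightarrow y)\bigg\}. \tag{A3}
$$

There are two cases. If $\eta\ne\eta'$, then $n=x+y$, $M=2n$ and $\omega\omega'=-xy$, so

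$$
f=-\frac3{4x^3n}-\frac3{x^2n^2}-\frac7{xn^3}+(x\leftrightarrow y). \tag{A4}
$$

If $\eta=\eta'$ and $x=y+n$, then $M=2x$ and $\omega\omega'=xy$, so

$$
f=-\frac3{4xy^3}+\frac9{4x^2y^2}-\frac7{4x^3y}+\frac5{x^4}+\frac{3y}{2x^5}. \tag{A5}
$$

Factorization of such two-loop sums is known in general [21, 22]. Here it can be verified by substitution. In both cases, including $\nu=0$, we have $f=\phi(\omega,\omega')+\phi(\omega',\omega)$ with

$$
\begin{aligned}
\phi={}&-\frac5{4x^3y}+\frac{\theta_\nu}{2x^3n}+\frac{9\eta\eta'}{8x^2y^2}+\frac{\theta_\nu\,\eta\eta_\nu}{2x^2n^2}\\
&+\Big[\frac{5\eta\eta'}{2x^4}+\frac{3y}{4x^5}+\theta_\nu\Big(\frac{13\eta\eta_\nu}{4x^4}-\frac{3n}{4x^5}\Big)\Big].
\end{aligned} \tag{A6}
$$

At this order $h=-b^2/12\pi x^3$, so the subtraction in Eq. (18) adds $3\theta_\nu/(4x^3n)$ to $\phi$. We now measure frequencies in units of $2\pi T$ and sum four absolutely convergent pieces.

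1. The first two terms of Eq. (A6) and the subtraction combine to $-\frac54x^{-3}(1/y-\theta_\nu/n)$. Since $\sum_{\omega'}(1/y-\theta_\nu/n)=-\aleph-2\gamma_E=L_F-L_B$, they sum to $-\frac54(L_F-L_B)Z_3$.

2. The third term sums to $\frac98Z_2^2$.

3. The fourth term is odd in $\nu$ and sums to zero.

4. For the square bracket, take $\eta=+1$ and $x=j+z$. The bracket vanishes unless $\omega'=l+z$ with $0\le l\le j$. It equals $23/(4x^4)+3(2y-x)/(4x^5)$ for $l<j$, and $13/(4x^4)$ for $l=j$. Using $\sum_{l<j}(2y-x)=j(z-1)$, its sum over $l$ is
$$
\frac{23}{4x^3}-\frac{5(z-\frac12)}{x^4}+\frac{3z(1-z)}{4x^5}.
$$
For $\eta=-1$ one replaces $z$ by $z^*$. The sum over $\omega$ is then $\frac{23}4Z_3-5i\hat\mu Z_4+\frac3{16}(1+4\hat\mu^2)Z_5$.

Multiplying the total by $2\,T^2\hat b^2/72\pi^2$ gives Eq. (23).

## APPENDIX B: SUM-INTEGRALS

### 1. One-loop sum-integrals

The basic spatial integral is

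$$
A(\omega)=\int_{\mathbf p}\frac1{\mathbf p^2+\omega^2}=-\frac{x}{4\pi}\Big(\frac{\Lambda}{2x}\Big)^{2\epsilon}\big[1+2\epsilon+\mathcal O(\epsilon^2)\big].
$$

Summing it and its derivatives with Hurwitz zeta functions gives, to the orders needed,

$$
\begin{aligned}
I_1^F&=-\frac{T^2}{24}(1+12\hat\mu^2)(1+2\epsilon+2\epsilon\ell)-2\epsilon T^2\,{\rm Re}\,\zeta'(-1,z),\\
I_1^B&=\frac{T^2}{12}(1+2\epsilon+2\epsilon\ell)-2\epsilon T^2\zeta'(-1),\\
I_2^{F,B}&=\frac{1/\epsilon+L_{F,B}}{16\pi^2},\qquad I_3^F=\frac{Z_3}{256\pi^4T^2},\\
T\sum_\omega\frac{A(\omega)}{\omega}&=\frac{iT}{2\pi}\big[\hat\mu(1+2\epsilon+2\epsilon\ell)-2\epsilon\,{\rm Im}\ln\Gamma(z)\big].
\end{aligned} \tag{B1}
$$

### 2. The two-loop term at zero field

For $\omega_1+\omega_2+\omega_3=0$, the two-loop vacuum integral is [21–23]

$$
\int_{\mathbf p,\mathbf q}\frac1{(\mathbf p^2+\omega_1^2)(\mathbf q^2+\omega_2^2)((\mathbf p-\mathbf q)^2+\omega_3^2)}
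=\frac{d-2}{2(d-3)}\sum_{i<j}\frac{A(\omega_i)A(\omega_j)}{\omega_i\omega_j}. \tag{B2}
$$

Terms containing a vanishing frequency are omitted. Set $(\omega_1,\omega_2,\omega_3)=(\omega,-\omega',-\nu)$. The terms containing $A(\nu)/\nu$ are odd in $\nu$ and drop out, which leaves

$$
\mathcal S_0=-\frac{4(d-2)}{d-3}\Big[T\sum_\omega\frac{A(\omega)}{\omega}\Big]^2
=-\frac{T^2}{2\pi^2}\Big[\hat\mu^2\Big(\frac1\epsilon+2+4\ell\Big)-4\hat\mu\,{\rm Im}\ln\Gamma(z)\Big].
$$

At $b=0$, Eq. (14) becomes

$$
W_0=-4(D-2)\big(I_1^B-I_1^F\big)I_2^F+\mathcal S_0-\frac{24I_1^F}{16\pi^2\epsilon}.
$$

The poles cancel by Eq. (B1), and the finite part is Eq. (15).

### 3. Checks in general dimension

The following two checks do not use the subtraction (18). Shift $\omega_i^2\to\omega_i^2+X_i$ in the integrand of Eq. (B2). The Taylor series in the $X_i$ follows from the general-mass solution [23], and it is the sum over pairs of

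$$
(d-2)\,\frac{A(\omega_i)A(\omega_j)}{2\omega_i\omega_j}\sum_{l\ge0}\binom{(d-4)/2}{l}\frac{E^{\,d-3-2l}\,(w-E^2)^l}{d-3-2l}. \tag{B3}
$$

Here $E=1+(X_k-X_i-X_j)/2\omega_i\omega_j$ and $w=(1+X_i/\omega_i^2)(1+X_j/\omega_j^2)$, with $k$ the remaining index. The Taylor coefficients give the integrals with higher powers of the propagators. These are all that is needed for the expansion

$$
G_\sigma=\frac1{P^2}+\frac{\sigma b}{P^4}+\frac{2b^2p_\perp^2}{P^8}+\dots
$$

First, the products containing poles in $\delta\mathcal S$ at order $b^2$ are

$$
b^2I_3^F\Big[-\frac{80}9\Big(1-\frac{94}{15}\epsilon\Big)I_2^F+\frac{32}9\Big(1+\frac\epsilon3\Big)I_2^B\Big]. \tag{B4}
$$

This reproduces the pole and all terms proportional to $Z_3$ in Eqs. (17) and (23). The remaining products reproduce the $Z_2^2$, $Z_4$ and $Z_5$ terms.

Second, at $m=0$ the $b^2$ term of Eq. (9) is

$$
p_2\big|_{b^2}=\frac{g^2C_FN_c\,b^2}{6(4\pi)^4}\Big[-\frac6\epsilon-20L_F+8L_B-23+16\hat\mu\,\aleph'+(1+4\hat\mu^2)Z_3\Big]. \tag{B5}
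$$

The pole is the two-loop electric charge renormalization. The finite part agrees term by term with the $\mathcal O(\alpha_s)$ magnetic susceptibility in Eq. (4.1) of Ref. [11].
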